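\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for particle systems]{On uniqueness for particle systems with general critical singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For particle systems and SDEs with general form-bounded or Morrey drifts, uniqueness is known among the solutions that satisfy additional a priori bounds. We show that, for time-independent coefficients on $\R^d$ in the scaling-invariant Morrey class $M_p$, the exponent $p=d-1$ decides whether this restriction is needed. If $p>d-1$ and the strength of interactions is below a constant independent of the number of particles, then all weak solutions have the same law. If $p<d-1$, uniqueness fails at every positive strength: for one divergence-free kernel, strong solutions are dense among all continuous adapted processes with the correct centre of mass. In dimensions $d\ge4$ this kernel is form-bounded. Our instruments are an extension of the Aleksandrov--Krylov estimate from $L^d$ to $M_p$, $p>d-1$, and a convex integration scheme for trajectories.
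\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study uniqueness for the system of $N$ particles in $\R^d$, $d\ge3$,
\begin{equation}\label{syst}
dX_i=-\frac1N\sum_{j\ne i}K_{ij}(X_i-X_j)\,dt+H_i(X_i)\,dt+\sqrt2\,dB_i,\qquad X_i(0)=x_i,
\end{equation}
where $B_1,\dots,B_N$ are independent Brownian motions and $K_{ij},H_i:\R^d\to\R^d$ are Borel vector fields with critical-order singularities. No gradient or other structure is assumed. The case $N=1$ is the general SDE
\begin{equation}\label{sde}
dY=-b(Y)\,dt+\sqrt2\,dB,\qquad Y(0)=y .
\end{equation}

Kinzebulatov \cite{K} asked how strong general singular interactions can be before \eqref{syst} stops being well posed, and sought an answer that survives as $N\to\infty$. He measures the strength by the form-bound: $K\in\mathbf F_\kappa$ if $|K|\in L^2_{\loc}$ and
$$
\|K\varphi\|_2^2\le\kappa\|\nabla\varphi\|_2^2+c_\kappa\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
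$$
His results on existence and on uniqueness differ considerably in scope (we take $H_i=0$).

\begin{enumerate}[label=(\alph*)]
\item For $\kappa<4(\frac N{N-1})^2$ there is a strong Markov family of weak solutions \cite[Theorem 1(i)]{K}. Some restriction on $\kappa$ is necessary, since a large multiple of the attracting kernel $y/|y|^2$ destroys weak solvability.

\item Uniqueness in law is proved for $\kappa<(N-1)^{-2}d^{-2}$, and it is \emph{conditional}: it holds among the solutions that satisfy certain Krylov-type bounds \cite[Theorem 1(iv)]{K}.
\end{enumerate}

Conditions of this kind accompany the uniqueness theorems for \eqref{sde} with form-bounded and Morrey drifts as well, see Section \ref{lit}. This leaves two questions.

\smallskip
1) If the interactions are weak enough, do \emph{all} weak solutions have the same law?

\smallskip
2) If so, can the admissible strength be independent of $N$?

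\smallskip
We show that the answers depend on the size of the set where the kernel is singular, which is measured by the following scale of spaces.

\begin{definition}
Let $1\le p\le d$. A function or vector field $K$ on $\R^d$ belongs to the Morrey class $M_p$ if
$$
\|K\|_{M_p}:=\sup_{y\in\R^d,\ r>0}r\Big(\avg_{B_r(y)}|K|^p\Big)^{1/p}<\infty .
$$
\end{definition}

All these classes are critical under the parabolic scaling, and they shrink as $p$ grows. Roughly speaking, $M_p$ admits singularities of order $1/{\rm dist}$ along sets of dimension less than $d-p$.

\begin{example}
\begin{enumerate}[label=\arabic*.]
\item We have $M_d=L^d$. For $p<d$ the class $M_p$ contains the weak space $L^{d,\infty}$, and in particular the kernels $\pm y/|y|^2$.
\item For $p>2$ the Fefferman--Phong inequality \cite{F} reads
\begin{equation}\label{FP}
\|K\varphi\|_2\le C(d,p)\|K\|_{M_p}\|\nabla\varphi\|_2 .
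\end{equation}
Thus a small Morrey norm gives a small form-bound, with $c_\kappa=0$.
\end{enumerate}
\end{example}

In short, we prove the following.

\begin{theoremA}
{\rm(i)} Let $p>d-1$. If the $M_p$ norms of $K_{ij}$ and $H_i$ do not exceed a constant that depends only on $d$ and $p$, then for every $N$ and every initial configuration all weak solutions of \eqref{syst} have the same law.

{\rm(ii)} There is an odd divergence-free kernel $K\in\bigcap_{p<d-1}M_p$ such that, for every $\varepsilon>0$, every $N\ge2$ and every initial configuration, system \eqref{syst} with $K_{ij}=\varepsilon K$, $H_i=0$ has infinitely many strong solutions with different laws. These solutions approximate every continuous adapted process with the correct initial value and centre of mass.
\end{theoremA}

The precise statements are Theorems \ref{T1} and \ref{T2}; Theorem \ref{T3} is the counterpart for \eqref{sde}.

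By (ii) and \eqref{FP}, in dimensions $d\ge4$ no positive form-bound, however small, implies uniqueness in law or pathwise uniqueness. So the word ``conditional'' cannot be removed from the existing theory. By (i), both questions have a positive answer for weak $L^d$ kernels in every dimension, and for all the Fefferman--Phong classes $M_p$, $p>2$, in dimension three.

\subsection{About the proofs}

The general tool for an arbitrary weak solution is the Aleksandrov--Krylov estimate \cite{Kr0}. For an It\^o process $Y$ with drift $\beta$ it bounds $\E\int V(Y)\,dt$ in terms of $\|V\|_d$ and $\E\int|\beta|\,dt$. It cannot be applied with $V=|b|$ once $b\notin L^d_{\loc}$. Our main analytic result, Theorem \ref{T5}, replaces $\|V\|_d$ by $\|V\|_{M_p}$ for any $p>d-1$. We apply it to each difference $X_i-X_j$, in $\R^d$ rather than in $\R^{Nd}$, and this is why the constant in Theorem A(i) does not depend on $N$.

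The occupation measure $G$ of $Y$ solves $\Delta G=\dv F$ with a finite vector measure $F$, and we examine $F$ one scale at a time. If the direction of $F$ varies, averaging decreases its $L^1$ norm, and the total decrease over all scales is at most $\|F\|$. If $F$ is almost unidirectional, then positivity of $G$ prevents it from concentrating on a set of dimension less than one. This dichotomy comes from the work of Ayoush, Stolyarov and Wojciechowski \cite{ASW} and of Stolyarov \cite{St} on $L^1$ Sobolev inequalities under linear constraints. Our constraint is the inequality $G\ge0$, which we exploit through an anisotropic superharmonic test function (Lemma \ref{L1}).

The field in Theorem A(ii) is carried by thin tubes that join almost any two points. A tube of radius $r$ carries a drift of size $\varepsilon/r$ along its axis. Suppose that we move a Brownian particle by an external force and pay the $L^1$ norm of that force. Holding the particle in a tube takes a force of size $1/r$, which is much more than the tube returns. However, if the particle is already being pushed along the tube at speed $\nu/r$ with $\nu$ large, then the holding force raises the mean modulus of the total force by only $O(1/(\nu r))$. Hence routing the motion through the tubes saves a fixed fraction of the cost. Repeating this with thinner and thinner tubes removes the external force altogether, while the trajectory hardly changes.

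The successive removal of an error and the use of tubes are ideas from convex integration: see the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}, and their concentrated version due to Modena and Sz\'ekelyhidi \cite{MS}. In those schemes diffusion can be accommodated when the drift overwhelms it. Here the drift is weaker than the diffusion at every scale.

\subsection{More on the existing results}\label{lit}

(i) Uniqueness among all solutions of \eqref{sde} is known for $b\in L^d$, see Krylov \cite{Kr1,Kr2}. For particle systems with subcritical kernels we refer to Hao, R\"ockner and Zhang \cite{HRZ}.

(ii) For $b\in\mathbf F_\delta$, $\delta<4$, weak existence is due to Kinzebulatov and Sem\"enov \cite{KS}; see \cite{KV} for an extension to distributional drifts. For small $\delta$, Kinzebulatov and Madou \cite{KM} construct strong solutions, unique among those with Krylov-type bounds. See also the survey \cite{K2}, and \cite{BK} for discontinuous diffusion coefficients.

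(iii) For small Morrey drifts, Krylov \cite{Kr3,Kr4} proves uniqueness in classes of admissible solutions. He also has unconditional statements, under additional integrability assumptions on the drift. We do not know of an earlier proof of unconditional uniqueness for all small drifts in $L^{d,\infty}$ or in some $M_p$ with $p<d$. Nor do we know of an earlier counterexample with a time-independent drift of small form-bound.

(iv) Non-uniqueness of positive solutions of the continuity equation, and of stochastic trajectories, has been obtained by convex integration for supercritical time-dependent drifts \cite{BCD,LRZ}. Luo and Zhao \cite{LZ} show that a time-dependent drift in $L^\infty_tL^d_x$ need not give strong solvability. Hess-Childs and Rowan \cite{HR} construct time-dependent drifts of negative H\"older regularity with uniqueness in law but without pathwise uniqueness.

\subsection{Notations}
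We write $\langle f,g\rangle=\int fg\,dx$ and use the same brackets for vector fields and measures. The mean over a ball $B$ is $\avg_B$, and $\|F\|$ is the total variation of a measure $F$. The kernel of $e^{h\Delta}$ is $\Phi_h$. The Poisson semigroup is $P_r$, with kernel
$$\pi_r(x)=c_d\,r\,(r^2+|x|^2)^{-\frac{d+1}2}.$$
We will use the elementary bounds
\begin{equation}\label{pois}
|\nabla\pi_r|\le\frac Cr\pi_r,\qquad \pi_r\le C\pi_{r'}\ \text{ if }\ \frac r3\le r'\le3r,\qquad \pi_r\ge\frac{1}{Cr^{d}}\ \text{ on }B_{6r}(0).
\end{equation}

Filtrations satisfy the usual conditions. An \emph{It\^o process with drift $\beta$} is a process
$$Y_t=Y_0+\int_0^t\beta_s\,ds+\sqrt2\,W_t,$$
where $W$ is an $(\mathcal F_t)$-Brownian motion, $Y_0$ is $\mathcal F_0$-measurable, and $\beta$ is progressively measurable and a.s.\ locally integrable. A \emph{weak solution} of \eqref{sde} is an It\^o process with drift $-b(Y)$; nothing more is required of it. It is \emph{strong} if it is adapted to the filtration of the Brownian motion. System \eqref{syst} is understood as equation \eqref{sde} in $\R^{Nd}$ with
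\begin{equation}\label{bdef}
b_i(x)=\frac1N\sum_{j\ne i}K_{ij}(x_i-x_j)-H_i(x_i),\qquad1\le i\le N .
\end{equation}
The time horizon $T<\infty$ is arbitrary.

\section{Particle systems}

\subsection{Above the threshold}

\begin{theorem}[Uniqueness among all weak solutions]\label{T1}
Let $d-1<p\le d$. There is $\varepsilon_0=\varepsilon_0(d,p)>0$ with the following property. If $N\ge1$ and
$$
\|K_{ij}\|_{M_p}\le\varepsilon_0,\qquad\|H_i\|_{M_p}\le\varepsilon_0\qquad\text{for all }i\ne j,
$$
then for every $x\in\R^{Nd}$ system \eqref{syst} has a weak solution on $[0,T]$, and any two weak solutions have the same law.
\end{theorem}

The particles may start on the singular set of the drift, for instance all at the same point.

\subsection{Below the threshold}

Fix a filtered probability space with a Brownian motion $(B_1,\dots,B_N)$. If all $K_{ij}$ equal one odd kernel and $H_i=0$, then every solution satisfies
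\begin{equation}\label{cm}
X(0)=x,\qquad\sum_{i=1}^N\big(X_i(t)-x_i-\sqrt2B_i(t)\big)=0 .
\end{equation}
Up to an arbitrarily small error, this can be all the information that the equation contains.

\begin{theorem}[Density of solutions]\label{T2}
There is an odd divergence-free field $K$ on $\R^d$, belonging to $L^p\cap M_p$ for all $1\le p<d-1$, with the following property. Let $\varepsilon>0$, $N\ge2$, and let $x$ be $\mathcal F_0$-measurable. For every continuous adapted process $X^*$ satisfying \eqref{cm} and every $\eta>0$, system \eqref{syst} with $K_{ij}=\varepsilon K$, $H_i=0$ has an adapted solution $X$ such that
$$
\PP\Big[\sup_{t\le T}|X(t)-X^*(t)|>\eta\Big]<\eta,\qquad\sum_{i\ne j}\E\int_0^T|K(X_i-X_j)|\,dt<\infty .
$$
\end{theorem}

With the Brownian filtration we get strong solutions, and different choices of $X^*$ give infinitely many laws. If the solutions are not selected by some admissibility condition, the mean field limit is arbitrary as well.

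\begin{corollary}\label{C1}
Let $K$ be as in Theorem \ref{T2} and $\varepsilon>0$. Let $Q$ be any probability measure on $C([0,T],\R^d)$ such that $\int\sup_t|\omega_t|\,dQ<\infty$ and $\int\omega_t\,dQ$ does not depend on $t$. Then there are weak solutions $X^N$ of \eqref{syst} with $K_{ij}=\varepsilon K$, $H_i=0$ and i.i.d.\ initial positions such that $\frac1N\sum_i\delta_{X_i^N}\to Q$ weakly, in probability.
\end{corollary}

For example, the limiting density may fail to diffuse, or may collapse to a point mass, although the interaction is divergence-free and as weak as we please.

\begin{remark}
For $d\ge4$ and small $\varepsilon$, the kernel $\varepsilon K$ satisfies the hypotheses of \cite[Theorem 1(i)--(iv)]{K}, and our solutions are martingale solutions in the sense of that paper. By the conditional uniqueness proved there, all their laws except at most one violate its Krylov-type bounds.
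\end{remark}

\begin{remark}[What remains open]
We do not treat the endpoint $p=d-1$. For $d=3$ the general form-bounded kernels lie at this endpoint, so that case is not settled here. The constant $\varepsilon_0$ is not claimed to reach the blow up threshold.
\end{remark}

\section{SDEs with general singular drifts}

\begin{theorem}\label{T3}
{\rm(i)} If $d-1<p\le d$ and $\|b\|_{M_p}\le\varepsilon_0(d,p)$, then for every $y\in\R^d$ equation \eqref{sde} has a weak solution, and it is unique in law.

{\rm(ii)} There is a divergence-free field $v$, belonging to $L^p\cap M_p$ for all $1\le p<d-1$, with the following property. For every $\varepsilon>0$ and $y\in\R^d$, the strong solutions of \eqref{sde} with $b=-\varepsilon v$ and $\E\int_0^T|b(Y)|\,dt<\infty$ are dense, for uniform convergence in probability, among all continuous processes that start at $y$ and are adapted to $B$.
\end{theorem}

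\begin{remark}
Suppose that $b$ in (i) has compact support. After decreasing $\varepsilon_0$, a strong solution exists by \eqref{FP} and \cite{KM}. Together with (i) this gives pathwise uniqueness among all solutions, by \cite{Ch}.
\end{remark}

The uniqueness results rest on the next estimate, in which no equation is involved.

\begin{theorem}[Aleksandrov--Krylov estimate in Morrey classes]\label{T4}
{\rm(i)} Let $d-1<p\le d$, and let $Y$ be an It\^o process in $\R^d$ with drift $\beta$. Then for all Borel $V\ge0$, times $s<t$, stopping times $\tau$ and events $E\in\mathcal F_s$,
\begin{equation}\label{AK}
\E\,\mathbf 1_E\int_{s\wedge\tau}^{t\wedge\tau}V(Y_r)\,dr\le C(d,p)\|V\|_{M_p}\,\E\,\mathbf 1_E\Big(\int_{s\wedge\tau}^{t\wedge\tau}|\beta_r|\,dr+\sqrt{t-s}\Big).
\end{equation}

{\rm(ii)} For $1\le p<d-1$ estimate \eqref{AK} is false.
\end{theorem}

\section{A regularity result for PDEs}

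\begin{theorem}\label{T5}
Let $d-1<p\le d$. Let $G$ be a finite \emph{non-negative} measure and $F$ a finite $\R^d$-valued measure on $\R^d$ such that $\Delta G=\dv F$ in the sense of distributions. Then $G$ has a density, and for all Borel $V\ge0$
\begin{equation}\label{main}
\langle V,G\rangle\le C(d,p)\|V\|_{M_p}\|F\| .
\end{equation}
\end{theorem}

Positivity cannot be dropped. If $F$ is a point mass, the solution $G$ is a dipole of size $|x|^{1-d}$, which is not locally integrable against $V=|x|^{-1}$.

\section{Proof of Theorem \ref{T5}}

The Morrey norm increases with $p$, so we may assume that $p<d$. Fix
$$
d-p<\gamma<1 .
$$
In this section $C$ and $c$ denote positive constants that depend only on $d,p,\gamma$. Until the last step $V\ge0$ is bounded, has compact support, and $\|V\|_{M_p}=1$. Put
$$
F_r=P_rF,\qquad G_r=P_rG,\qquad u_r=(P_rV^p)^{1/p},\qquad S=\int_0^\infty\langle u_r,|F_r|\rangle\,dr .
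$$
Then $\Delta G_r=\dv F_r$. Summation over dyadic annuli gives
\begin{equation}\label{ubd}
0<u_r\le C/r .
\end{equation}
Also $u_r\le\min\{\|V\|_\infty,\,Cr^{-d/p}\|V\|_p\}$, and therefore $S<\infty$.

Let $0\le W\in L^p$. The function $\rho\mapsto\langle W,G_\rho\rangle$ tends to zero at infinity, and so does its derivative multiplied by $\rho$. Its second derivative equals $-\langle W,\Delta G_\rho\rangle=\langle\nabla P_{\rho/2}W,F_{\rho/2}\rangle$. By Taylor's formula and \eqref{pois}, for $R>0$,
\begin{equation}\label{rep}
\langle W,G_R\rangle=\int_R^\infty(\rho-R)\langle\nabla P_{\rho/2}W,F_{\rho/2}\rangle\,d\rho\le C\int_{R/2}^\infty\langle P_\rho W,|F_\rho|\rangle\,d\rho .
\end{equation}
Since $P_\rho V\le u_\rho$, this gives $\langle V,G_R\rangle\le CS$. Our task is to prove that $S\le C\|F\|$.

\begin{lemma}\label{L1}
Put $[x]=(1+|x|^2)^{1/2}$. For every unit vector $e$ there is $\phi\in C^\infty(\R^d)$ such that
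$$
\Delta\phi\le0,\qquad e\cdot\nabla\phi\le-c[x]^{-\gamma},\qquad|\nabla^l\phi|\le C[x]^{1-\gamma-l}\quad(l=0,1,2).
$$
\end{lemma}

\begin{proof}
Let $e$ be the first coordinate vector and write $x=(x_1,x')$. With constants $A>0$ and $0<a<1$ to be chosen, set
$$
\phi=-x_1[x]^{-\gamma}-A\varrho^{1-\gamma},\qquad\varrho=(1+a^2x_1^2+|x'|^2)^{1/2}.
$$
We have $\partial_1(x_1[x]^{-\gamma})\ge(1-\gamma)[x]^{-\gamma}$ and $|\Delta(x_1[x]^{-\gamma})|\le C_0[x]^{-1-\gamma}$. Since $a[x]\le\varrho\le[x]$ and $d\ge3$,
\begin{align*}
\Delta\varrho^{1-\gamma}&=(1-\gamma)\varrho^{-1-\gamma}\Big(d-1+a^2-(1+\gamma)\frac{a^4x_1^2+|x'|^2}{\varrho^2}\Big)\ge(1-\gamma)^2[x]^{-1-\gamma},\\
|\partial_1\varrho^{1-\gamma}|&\le a\varrho^{-\gamma}\le a^{1-\gamma}[x]^{-\gamma}.
\end{align*}
Take $A=C_0(1-\gamma)^{-2}$, and then $a$ so small that $Aa^{1-\gamma}\le(1-\gamma)/2$.
\end{proof}

We compare two scales, $r$ and
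$$R=\Lambda r,$$
where $\Lambda\ge2$ will be chosen later. The constants $C$ do not depend on $\Lambda$. Define
$$
D_r=P_{R-r/2}|F_{r/2}|-|F_R|,\qquad\sigma_r=u_R-P_{R-r}u_r .
$$
By Jensen's inequality, $D_r\ge0$ and $0\le\sigma_r\le u_R$. Since $\|D_r\|_1=\|F_{r/2}\|_1-\|F_{\Lambda r}\|_1$, telescoping gives
\begin{equation}\label{tel}
\int_0^\infty\|D_r\|_1\frac{dr}r\le\log(2\Lambda)\,\|F\| .
\end{equation}

The next lemma is where we use $G\ge0$. It improves the trivial factor $\Lambda^d$ to $\Lambda^{d-\gamma}$, up to the summable error $D_r$.

\begin{lemma}\label{L2}
For all $y\in\R^d$,
$$
\sup_{B_R(y)}|F_r|\le C\Lambda^dD_r(y)+C\Lambda^{d-\gamma}\Big(|F_R(y)|+\frac{G_R(y)}R\Big).
$$
\end{lemma}

\begin{proof}
Put $f=F_{r/2}$. Choose a unit vector $e$ with $e\cdot F_R(y)=|F_R(y)|$, so that
\begin{equation}\label{De}
D_r(y)=P_{R-r/2}(|f|-e\cdot f)(y).
\end{equation}
Fix $x_0\in B_R(y)$ and put $k(x)=[(x-x_0)/r]^{-\gamma}$. Let $\zeta$ be a fixed smooth cutoff function equal to $1$ on $B_1(0)$ and supported in $B_2(0)$. We use the test function
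$$
\psi(x)=r\,\phi\Big(\frac{x-x_0}r\Big)\,\zeta\Big(\frac{x-x_0}R\Big).
$$
On $B_R(x_0)$ we have $\Delta\psi\le0$, $e\cdot\nabla\psi\le-ck$ and $|\nabla\psi|\le Ck$. On the rest of $B_{2R}(x_0)$ we have $|\nabla\psi|+R|\Delta\psi|\le C\Lambda^{-\gamma}$. Since $G_{r/2}\ge0$,
$$
\langle f,\nabla\psi\rangle=-\langle G_{r/2},\Delta\psi\rangle\ge-\frac{C\Lambda^{-\gamma}}R\int_{B_{2R}(x_0)}G_{r/2}.
$$
Next, $\big|f-|f|e\big|^2=2|f|(|f|-e\cdot f)$ and $k\le1$. Hence on $B_R(x_0)$
$$
f\cdot\nabla\psi\le-ck|f|+Ck\big|f-|f|e\big|\le-\frac c2k|f|+C(|f|-e\cdot f).
$$
Combining these inequalities, and then using \eqref{De} and the lower bound in \eqref{pois}, we get
\begin{align*}
\int_{B_R(x_0)}k|f|&\le C\int_{B_R(x_0)}(|f|-e\cdot f)+C\Lambda^{-\gamma}\int_{B_{2R}(x_0)}\Big(|f|+\frac{G_{r/2}}R\Big)\\
&\le CR^d\Big(D_r(y)+\Lambda^{-\gamma}|F_R(y)|+\Lambda^{-\gamma}\frac{G_R(y)}R\Big).
\end{align*}
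Finally, $\pi_{r/2}(x-x_0)$ is at most $Cr^{-d}k(x)$ on $B_R(x_0)$, and at most $C\pi_{R-r/2}(x-y)$ outside this ball. So
$$
|F_r(x_0)|\le P_{r/2}|f|(x_0)\le Cr^{-d}\int_{B_R(x_0)}k|f|+C\big(|F_R(y)|+D_r(y)\big),
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{L3}
{\rm(i)} There is $m_0=m_0(p)$ such that for all $m\ge m_0$ and $y\in\R^d$
$$
\avg_{B_R(y)}\big(u_r\mathbf 1_{\{u_r>m\,u_R(y)\}}\big)\le Cm^{1-p}\sigma_r(y).
$$

{\rm(ii)} $\displaystyle\int_0^\infty\langle\sigma_{R/\Lambda},G_R\rangle\frac{dR}R\le C(\log\Lambda)\,S$.
\end{lemma}

\begin{proof}
(i) The function $\Psi(z)=\frac{z^p-1}p-(z-1)$ is non-negative for $z\ge0$, and $\Psi(z)\ge z^p/(2p)$ for $z\ge m_0(p)$. Hence $z\mathbf 1_{\{z>m\}}\le2p\,m^{1-p}\Psi(z)$. Take $z(\cdot)=u_r(\cdot)/u_R(y)$. Then $P_{R-r}z^p(y)=1$, and so $P_{R-r}\Psi(z)(y)=\sigma_r(y)/u_R(y)$. It remains to use the lower bound in \eqref{pois}.

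(ii) By \eqref{rep} with $W=\sigma_{R/\Lambda}$, the integral is at most
$$
C\int_0^\infty\Big\langle\int_0^{2\rho}P_\rho\sigma_{R/\Lambda}\frac{dR}R,\ |F_\rho|\Big\rangle\,d\rho .
$$
Fix $\rho$ and put $h_s=P_{3\rho-s}u_s$ for $0<s\le2\rho$. Then $0\le h_s\le u_{3\rho}\le Cu_\rho$. For $R\le2\rho$, by \eqref{pois},
$$
P_\rho\sigma_{R/\Lambda}\le CP_{3\rho-R}\sigma_{R/\Lambda}=C(h_R-h_{R/\Lambda}).
$$
The integral of the right-hand side against $dR/R$ telescopes and is at most $C(\log\Lambda)u_\rho$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T5}, completed}
Let $\theta\in(0,1)$ and assume that $\theta\Lambda\ge m_0$. Write
$$
\langle u_r,|F_r|\rangle=\int\avg_{B_R(y)}(u_r|F_r|)\,dy ,
$$
and split each ball according to whether $u_r\le\theta\Lambda u_R(y)$ or not. On the first part use
$$
\avg_{B_R(y)}|F_r|\le CP_{R-r}|F_r|(y)\le C\big(|F_R(y)|+D_r(y)\big).
$$
On the second part use Lemma \ref{L2} and Lemma \ref{L3}(i) with $m=\theta\Lambda$. In view of $\sigma_r\le u_R$ and \eqref{ubd}, we obtain
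\begin{multline*}
\langle u_r,|F_r|\rangle\le C\theta\Lambda\langle u_R,|F_R|\rangle\\
+C\theta^{1-p}\Lambda^{1+d-p-\gamma}\Big(\langle u_R,|F_R|\rangle+\frac{\langle\sigma_r,G_R\rangle}R\Big)+C_{\theta,\Lambda}\frac{\|D_r\|_1}r .
\end{multline*}
Integrate with respect to $dr=dR/\Lambda$. By Lemma \ref{L3}(ii) and \eqref{tel},
$$
S\le C\big(\theta+\theta^{1-p}\Lambda^{d-p-\gamma}\log\Lambda\big)S+C_{\theta,\Lambda}\|F\| .
$$
Choose $\theta$ small and then $\Lambda$ large. Since $d-p-\gamma<0$, the coefficient of $S$ becomes less than $\frac12$. As $S$ is finite, $S\le C\|F\|$.

We have proved that $\langle V,G_R\rangle\le C\|V\|_{M_p}\|F\|$ for all $R>0$ and all bounded $V\ge0$ with compact support. Since $\|V\|_{M_p}\le C\|V\|_d$, the functions $G_R$ are bounded in $L^{d/(d-1)}$. So $G$ has a density, and $G_R\to G$ in $L^1$ as $R\downarrow0$. This gives \eqref{main} for such $V$, and monotone convergence gives it in general. \qed

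\section{Proof of Theorem \ref{T4}(i)}

Assume that the right-hand side of \eqref{AK} is finite. Put $s'=s\wedge\tau$, $t'=t\wedge\tau$. Define measures $G$ and $F$ by
\begin{align*}
\langle f,G\rangle&=\E\,\mathbf 1_E\int_{s'}^{t'}f(Y_r)\,dr,\\
\langle\mathsf f,F\rangle&=\E\,\mathbf 1_E\Big(\int_{s'}^{t'}\mathsf f(Y_r)\cdot\beta_r\,dr-\int_0^1\mathsf f\big(Y_{s'}+\vartheta(Y_{t'}-Y_{s'})\big)\cdot(Y_{t'}-Y_{s'})\,d\vartheta\Big).
\end{align*}
For $\varphi\in C_c^\infty$, It\^o's formula says that $\langle\Delta\varphi,G\rangle=-\langle\nabla\varphi,F\rangle$. Thus
\begin{equation}\label{GF}
\Delta G=\dv F,\qquad\|F\|\le\E\,\mathbf 1_E\Big(2\int_{s'}^{t'}|\beta_r|\,dr+\sqrt{2d(t-s)}\Big),
\end{equation}
and Theorem \ref{T5} applies. \qed

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T3}(i)}

Theorem \ref{T3}(i) is the case $N=1$ of Theorem \ref{T1}. We first show that a drift which is small on every time scale gives a highly integrable occupation density.

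\begin{lemma}\label{L4}
For every $1<m<\infty$ there is $\eta=\eta(d,m)\in(0,1)$ with the following property. Let $Y$ be an It\^o process in $\R^d$ whose drift satisfies
\begin{equation}\label{small}
\E\Big[\int_s^t|\beta_r|\,dr\,\Big|\,\mathcal F_s\Big]\le\eta\sqrt{t-s}\qquad\text{for all }s<t .
\end{equation}
Then, for $0<t_0<T$, the measure $G:f\mapsto\E\int_{t_0}^Tf(Y_t)\,dt$ has a density in $L^m$.
\end{lemma}

\begin{proof}
Successive conditioning in \eqref{small} (Khasminskii's argument) gives
$$
\E\Big[\Big(\int_s^t|\beta_r|\,dr\Big)^l\,\Big|\,\mathcal F_s\Big]\le l!\,(\eta\sqrt{t-s})^l,\qquad l=1,2,\dots
$$
Put $\psi_h(x)=h^{-d/2}(1+|x|/\sqrt h)^{-d-1}$. We have $\psi_h(x+x')\le\psi_h(x)(1+|x'|/\sqrt h)^{d+1}$ and $\psi_h\le C\psi_h*\Phi_h$. Let $s<s'\le s+h$ and $z\in\R^d$. By the moment bounds and the conditional Cauchy--Schwarz inequality,
\begin{equation}\label{step}
\E\int_s^{s'}|\beta_r|\,\psi_h(Y_r-z)\,dr\le C\eta\sqrt h\,\E\psi_h(Y_s-z)\le C\eta\sqrt h\,\sup_{z'}\E\Phi_h(Y_s-z'),
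\end{equation}
where $C=C(d)$.

Fix $t\in[t_0,T]$ and $0<h\le1$. Choose $t+h=h_0>h_1>\dots>h_l=h$ with $h_j\le2h_{j+1}$ and $l\le1+\log_2\frac{T+1}h$. Put
$$
s_j=t+h-h_j,\qquad a_j=\sup_z\E\Phi_{h_j}(Y_{s_j}-z).
$$
Apply It\^o's formula to $s\mapsto\Phi_{t+h-s}(Y_s-z)$ on $[0,s_i]$. For $s\in[s_j,s_{j+1}]$ we have $|\nabla\Phi_{t+h-s}|\le Ch_j^{-1/2}\psi_{h_j}$. Hence \eqref{step} yields
$$
a_i\le t_0^{-d/2}+C\eta\sum_{j<i}a_j,\qquad\text{and so}\qquad a_l\le t_0^{-d/2}(1+C\eta)^l .
$$
Choose $\eta$ with $1+C\eta\le2^{1/(4m)}$. Integrating in $t$, we get $\|\Phi_h*G\|_\infty\le C'h^{-1/(4m)}$, where $C'$ denotes constants independent of $h$.

On the other hand, $\Delta G=\dv F$ with $\|F\|<\infty$ by \eqref{GF}. Therefore
$$
\|(\Phi_h-\Phi_{h/2})*G\|_1\le\int_{h/2}^h\|\nabla\Phi_s\|_1\,\|F\|\,ds\le C'\sqrt h .
$$
Interpolation gives $\|(\Phi_h-\Phi_{h/2})*G\|_m\le C'h^{1/(4m)}$. Summing over $h=2^{-j}$, $j\ge0$, we conclude that $G\in L^m$.
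\end{proof}

\subsubsection*{Proof of Theorem \ref{T1}}
Let $b$ be given by \eqref{bdef}. Applying \eqref{FP} in the variable $x_i$, we get $\|b_i\varphi\|_2\le C\varepsilon_0\|\nabla_{x_i}\varphi\|_2$. Square and sum over $i$. If $\varepsilon_0(d,p)$ is small, then
\begin{equation}\label{fb}
\|b\varphi\|_2\le\tfrac12\|\nabla\varphi\|_2\qquad\text{on }\R^{Nd}.
\end{equation}

We use three results of \cite{K}, valid in any dimension for $b\in\mathbf F_\delta$ with $\delta<4$.
\begin{enumerate}[label=(K\arabic*)]
\item Equation \eqref{sde} has a strong Markov family of weak solutions, one for each starting point \cite[Theorem 3(i)]{K}.
\item The mollifications $b^n$ of $b$ are bounded and smooth, converge to $b$ in $L^2_{\loc}$, and satisfy the same form inequality as $b$ \cite[Lemma 3]{K}.
\item For $\lambda>0$ and $f\in C_c^\infty$, the bounded classical solutions of $(\lambda-\Delta+b^n\cdot\nabla)u_n=f$ are locally H\"older continuous, uniformly in $n$ \cite[Theorem 5]{K}.
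\end{enumerate}

Existence follows from (K1). Let $X$ be any weak solution. Continuing it after time $T$ by means of (K1), we may assume that it is defined for all $t\ge0$.

\smallskip
Step 1. \emph{The drift of each particle is small.} Let $\tau$ be the first time at which $\int_0^\cdot|b(X)|\,dr$ reaches a given level. For $s<t$ and $E\in\mathcal F_s$ put
$$
a=\max_i\E\,\mathbf 1_E\int_{s\wedge\tau}^{t\wedge\tau}|b_i(X)|\,dr<\infty .
$$
The processes $X_i$ and $(X_i-X_j)/\sqrt2$ are It\^o processes in $\R^d$, with drifts $-b_i(X)$ and $(b_j-b_i)(X)/\sqrt2$. Apply \eqref{AK} to them, with $V=|H_i|$ and $V=|K_{ij}(\sqrt2\,\cdot)|$ respectively. Because of the factor $1/N$ in \eqref{bdef}, we obtain
$$
a\le C(d,p)\,\varepsilon_0\big(a+\PP[E]\sqrt{t-s}\big).
$$
For small $\varepsilon_0$ the first term on the right is absorbed. Letting the level tend to infinity, we see that all these processes satisfy \eqref{small} with $C(d,p)\varepsilon_0$ in place of $\eta$.

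\smallskip
Step 2. \emph{Absolute continuity.} Recall that $p>2$. Decrease $\varepsilon_0(d,p)$ so that Lemma \ref{L4} applies with $m=p/(p-2)$. The functions $|K_{ij}|^2$ and $|H_i|^2$ are in $L^{p/2}_{\loc}$, and the trajectories are continuous. Hence
$$
\int_{t_0}^{t_1}|b(X_t)|^2\,dt<\infty\quad\text{a.s.},\qquad0<t_0<t_1<\infty .
$$
By Girsanov's theorem in its localized form \cite[Ch.~7]{LS}, the law of $X$ on $[t_0,t_1]$ is absolutely continuous with respect to the law of $\sqrt2B$ started from the distribution of $X_{t_0}$. The same fact on $[t_0/2,t_0]$ shows that $X_{t_0}$ has a density. So the law of $X$ on $[t_0,t_1]$ is absolutely continuous with respect to the $\sigma$-finite law $\mathbf W$ of $\sqrt2B$ started from Lebesgue measure.

\smallskip
Step 3. \emph{Identification of the resolvent.} Fix $\lambda>0$ and $f\in C_c^\infty(\R^{Nd})$, and let $u_n$ be as in (K3). We have $|u_n|\le\|f\|_\infty/\lambda$. Multiplying the equation by $u_n$ and using \eqref{fb} for $b^n$, we get $\sup_n\|\nabla u_n\|_2<\infty$. By (K3) we may pass to a subsequence converging locally uniformly to a bounded continuous function $u$. This function is chosen without reference to $X$.

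For every ball $U\subset\R^{Nd}$, the $\mathbf W$-integral of
$$
\int_{t_0}^{t_1}\big(\mathbf 1_U|b-b^n|\,|\nabla u_n|\big)(\omega_t)\,dt
$$
is at most $t_1\|b-b^n\|_{L^2(U)}\|\nabla u_n\|_2$, which tends to zero. By Step 2, it follows that
$$
\int_{t_0}^{t_1}\big(|b-b^n|\,|\nabla u_n|\big)(X_t)\,dt\to0\quad\text{in probability}.
$$
By It\^o's formula,
$$
e^{-\lambda t}u_n(X_t)+\int_{t_0}^te^{-\lambda s}\big(f+(b-b^n)\cdot\nabla u_n\big)(X_s)\,ds,\qquad t\ge t_0,
$$
is a continuous local martingale. This property is preserved under locally uniform convergence in probability, and the limit is bounded. Thus $e^{-\lambda t}u(X_t)+\int_0^te^{-\lambda s}f(X_s)\,ds$ is a martingale for $t\ge t_0$, and by continuity of $u$ also for $t\ge0$. Therefore
$$
\E\Big[\int_0^\infty e^{-\lambda t}f(X_{s+t})\,dt\,\Big|\,\mathcal F_s\Big]=u(X_s),\qquad s\ge0 .
$$
This holds for every weak solution, including those in (K1). By uniqueness of the Laplace transform, $X$ is a Markov process with the transition function of the family in (K1). This determines its law. \qed

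\section{Proofs of Theorems \ref{T2}, \ref{T3}(ii) and \ref{T4}(ii)}

Fix $q$ with $\frac d2<q<d-1$. By Girsanov's theorem and H\"older's inequality there is an increasing function $A$, depending only on $d$ and $q$, such that every It\^o process in $\R^d$ with $\int_0^t|\beta_s|^2ds\le M$ a.s.\ satisfies
\begin{equation}\label{gir}
\E|f(Y_t)|\le A(M)\,t^{-\frac d{2q}}\,\|f\|_q .
\end{equation}
The right-hand side is integrable at $t=0$.

\subsection{The vector field}
For each $k\ge1$ choose a finite family of pairwise disjoint, non-degenerate oriented triangles (closed polygonal curves) with two properties:
\begin{itemize}
\item[--] the family is invariant under $x\mapsto-x$;
\item[--] for all $y,y'\in B_k(0)$, some triangle has a side running from a point $y_*$ to a point $y_*'$ with $|y_*-y|\le1/k$ and $|y_*'-y'|\le1/k$.
\end{itemize}
Such a family is obtained from a finite net by a small generic perturbation of the vertices, because two segments in general position do not meet when $d\ge3$. Let $\Gamma_k$ be the union of the triangles, and let $J_k$ be the unit tangent vector times the length measure on $\Gamma_k$. The measure $J_k$ is odd and divergence-free.

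Fix a smooth radial function $\varphi\ge0$ supported in $B_1(0)$, with $\varphi(0)>0$. Put
$$
v_k(x)=\frac1{r_k^2}\int\varphi\Big(\frac{x-z}{r_k}\Big)J_k(dz),\qquad v=\sum_{k\ge1}v_k ,
$$
where the radii $r_k$ are chosen below. We set $v=0$ on the null set where the series does not converge absolutely.

Let $5\ell_k$ be the least distance between two triangles of $\Gamma_k$, and require $r_k<\ell_k$. Then $|v_k|\le C(d)/r_k$, and $v_k$ is supported in the $r_k$-neighbourhood of $\Gamma_k$. A ball of radius $\rho\in[r_k,\ell_k]$ meets this neighbourhood in a set of volume at most $C(d)\rho r_k^{d-1}$. Let $1\le p<d-1$ and $\vartheta=\frac{d-1}p-1>0$. We get $\|v_k\|_p\le C_kr_k^\vartheta$ and
\begin{equation}\label{mor}
\rho\Big(\avg_{B_\rho(y)}|v_k|^p\Big)^{1/p}\le
\begin{cases}
C(d)\,\rho/r_k,&\rho\le r_k,\\
C(d)\,(r_k/\rho)^\vartheta,&r_k\le\rho\le\ell_k,\\
C_k\,r_k^\vartheta,&\rho\ge\ell_k,
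\end{cases}
\end{equation}
where $C_k$ depends only on $d$ and $\Gamma_k$.

Put $r_0=1$ and choose $r_1,r_2,\dots$ successively, so small that:
\begin{enumerate}[label=(R\arabic*)]
\item $r_k<\ell_k$, $\ r_k\le r_{k-1}/(2k)$ and $C_kr_k^{1/k}\le2^{-k}$;
\item $A(r_{k-1}^{-5})\,\|v_k\|_q\le2^{-k}$;
\item on each side of $\Gamma_k$, the points within distance $r_k^{1/5}$ of some other side form a set of length at most $1/k$;
\item for $c\in\{0,\pm\frac12\}$, the $r_k^{1/5}$-neighbourhood of the set $\Gamma_k-c\Gamma_k=\{z-cz':z,z'\in\Gamma_k\}$ has volume at most $1/k$.
\end{enumerate}
Condition (R4) can be met because $\Gamma_k-c\Gamma_k$ is compact and at most two-dimensional.

By (R1), the right-hand sides of \eqref{mor} are summable in $k$, uniformly in $\rho$, and so are the norms $\|v_k\|_p$. Thus $v$ is odd, divergence-free, and belongs to $L^p\cap M_p$ for all $1\le p<d-1$.

\subsection{The iteration step}
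We treat SDEs and particle systems together. Let $\{L_a\}_{a\in\mathcal A}$ be a finite family of linear maps $\R^n\to\R^d$ such that
$$
L_aL_a^*=I,\qquad L_{a'}L_a^*=c_{a'a}I\ \text{ with }c_{a'a}\in\{0,\pm\tfrac12\}\quad(a'\ne a).
$$
Given $\mu>0$, a Brownian motion $B$ in $\R^n$ and an $\mathcal F_0$-measurable $z$, consider
\begin{equation}\label{abs}
dZ=\mu\sum_aL_a^*v(L_aZ)\,dt+\sqrt2\,dB,\qquad Z_0=z .
\end{equation}

A \emph{control} is a family $\beta=(\beta_a)$ of bounded progressively measurable $\R^d$-valued processes on $[0,T]$. Its trajectory, norm and error are
$$
Z_t=z+\int_0^t\sum_aL_a^*\beta_a\,ds+\sqrt2B_t,\qquad\|\beta\|_*=\sum_a\E\int_0^T|\beta_a|\,dt,
$$
$$
\mathcal E(\beta)=\sum_a\E\int_0^T|\beta_a-\mu v(L_aZ)|\,dt .
$$
Each $L_aZ$ is an It\^o process in $\R^d$ with bounded drift, so $\mathcal E(\beta)<\infty$ by \eqref{gir}.

\begin{proposition}\label{P1}
There is $c_*=c_*(d,\mu)\in(0,1)$ such that for every control $\beta$ and every $\eta>0$ there is a control $\beta'$, with trajectory $Z'$, for which
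$$
\mathcal E(\beta')\le(1-c_*)\mathcal E(\beta)+\eta,\qquad\|\beta'-\beta\|_*\le3\mathcal E(\beta)+\eta,\qquad\sup_{t\le T}|Z'_t-Z_t|\le\eta .
$$
\end{proposition}

\begin{proof}
Put $\eta'=\eta/5$.

\smallskip
Step 1. \emph{We convert the error into finitely many jumps.} By \eqref{gir}, there is a continuous field $w$ with compact support such that
$$
\mu\sum_a\E\int_0^T|v-w|(L_aZ)\,dt<\eta' .
$$
Let $h=T/J$ with $J$ a large integer, and let $s_j=jh$, $1\le j<J$. Attach to $s_j$ an index $a_j$, running cyclically through $\mathcal A$. Let $\chi(t)=0$ on the intervals $[s_j,s_j+h^2]$ and $\chi(t)=1$ elsewhere. Put
$$
\hat\beta_a=\mu\chi\,w(L_aZ),\qquad\alpha_a=\beta_a-\hat\beta_a,\qquad\hat Z_t=Z_t-\sum_aL_a^*\int_{s_a(t)}^t\alpha_a\,ds,
$$
where $s_a(t)$ is the last time $s_j\le t$ with $a_j=a$, or $0$ if there is none.

Between the times $s_j$ the process $\hat Z$ has drift $\sum_aL_a^*\hat\beta_a$. At time $s_j$ it jumps by $L_{a_j}^*\xi_j$, where $\xi_j$ is the integral of $\alpha_{a_j}$ since the preceding jump with the same index. Thus
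$$
\sum_j\E|\xi_j|\le\|\alpha\|_*,\qquad|\xi_j|+\sup_t|\hat Z_t-Z_t|\le Ch,
$$
with $C$ independent of $h$.

For each fixed $t$, both $\hat Z_t$ and $\hat Z_{t-}$ are values at time $t$ of It\^o processes whose drifts are bounded uniformly in $t$ and $h$. So they have densities, and \eqref{gir} holds for $L_a\hat Z_t$ with $M$ independent of $h$. Approximating $v$ in $L^q$ by continuous fields with compact support, we deduce that $\E\int_0^T|v(L_a\hat Z)-v(L_aZ)|\,dt\to0$ as $h\to0$. The set $\{\chi=0\}$ has length at most $Th$. We can therefore fix $h<1$ so that
\begin{equation}\label{s1}
\|\alpha\|_*\le\mathcal E(\beta)+\eta',\qquad\sum_a\E\int_0^T|\hat\beta_a-\mu v(L_a\hat Z)|\,dt\le\eta',\qquad Ch\le\eta' .
\end{equation}

From now on $k\to\infty$ and $r=r_k$. The constants $C$ may depend on everything fixed so far, but not on $k$.

\smallskip
Step 2. \emph{We replace each jump by a passage through a tube.} For a unit vector $e$ put $g_e(x)=\int_\R\varphi(x+se)\,ds$. Let $g_0>0$ be the mean of $g_e$ under the Gaussian law $N(0,\frac23I)$. Neither $g_0$ nor $\|g_e\|_\infty$ depends on $e$. Set
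$$
\nu=\max\Big\{2\mu\|g_e\|_\infty,\ \frac{4d}{\mu g_0},\ \sqrt{2d}\Big\},\qquad c_*=\frac{\mu g_0}{2\nu}.
$$

Fix $j$, and write $a=a_j$, $\xi=\xi_j$, $y=L_a\hat Z_{s_j-}$, $y'=y+\xi$. We measure time from $s_j$ and put
$$
\tilde B_t=B_{s_j+t}-B_{s_j},\qquad W_t=L_a\tilde B_t\ \ (W_t=0\text{ for }t\le0),\qquad\bar W_t=\frac1{r^2}\int_{t-r^2}^tW_s\,ds .
$$
Suppose that $y,y'\in B_k(0)$. Take the first side $[y_*,y_*']$ of $\Gamma_k$, in a fixed enumeration, whose endpoints are within $1/k$ of $y$ and $y'$. Let $e$ be its direction. Let $\mathsf p(t)$ be the piecewise affine path that goes from $y$ to $y_*$ in time $r^2$, and then from $y_*$ to $y_*'$ at speed $\nu/r$. It arrives at time
$$
\tau_0=r^2+r|y_*'-y_*|/\nu\le Cr .
$$
Put $\tau=\tau_0\wedge\inf\{t:|\tilde B_t|=r^{1/4}\}$. If $y$ or $y'$ lies outside $B_k(0)$, put $\tau=0$. The probability that this happens, or that $\tau<\tau_0$, tends to zero.

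Define a drift $U$ by
$$
U_t=\dot{\mathsf p}(t)-\sqrt2\,\frac{W_t-W_{t-r^2}}{r^2}\qquad(0\le t<\tau).
$$
On $[\tau,\tau+r^2]$ let $U$ be the constant for which $\int_0^{\tau+r^2}U\,dt=\xi$. We call $[0,\tau+r^2]$ the $j$-th \emph{passage}. For large $k$ its length is less than $h^2$, so $\hat\beta=0$ on it.

Let $\beta'$ be obtained from $\hat\beta$ by putting $U$ in the component $a_j$ during the $j$-th passage, for every $j$. This is a control, and $|\beta'|\le Cr^{-2}$. Outside the passages $Z'=\hat Z$. During the $j$-th passage
$$
Z'_{s_j+t}=\hat Z_{s_j-}+L_a^*\int_0^tU\,ds+\sqrt2\,\tilde B_t .
$$
For $t\le\tau$ we have $\int_0^tU\,ds=\mathsf p(t)-y-\sqrt2\,\bar W_t$, and hence
\begin{equation}\label{tube}
L_aZ'_{s_j+t}=\mathsf p(t)+\sqrt2\,(W_t-\bar W_t).
\end{equation}
Throughout the passage $\int_0^tU\,ds$ stays within $1/k+\sqrt2\,r^{1/4}$ of the segment $[0,\xi]$. So $\sup_t|Z'_t-Z_t|\le\eta$ for large $k$.

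\smallskip
Step 3. \emph{The cost of a passage.} Let $I$ be the $j$-th passage. We claim that
\begin{gather}
\limsup_{k\to\infty}\sum_{a'}\E\int_I|\beta'_{a'}-\mu v(L_{a'}Z')|\,dt\le(1-c_*)\E|\xi|,\label{cost}\\
\limsup_{k\to\infty}\E\int_I|U|\,dt\le2\E|\xi| .\label{cost2}
\end{gather}

(a) \emph{The fields $v_l$ with $l\ne k$.} Those with $l<k$ have a sum bounded by $C/r_{k-1}$, and $|I|\le Cr_k$. By (R1) they contribute at most $C/k$. For $l>k$, apply \eqref{gir} to $L_{a'}Z'$. When $k$ is large we may take $M=r_k^{-5}$, and (R2) bounds the contribution by $C2^{-k}$. So we may replace $v$ by $v_k$ in \eqref{cost}.

(b) \emph{The two ends.} On $[0,r^2\wedge\tau]$ and on $[\tau,\tau+r^2]$ the field $v_k$ contributes at most $Cr$. The integral of $|U|$ over the first interval is at most $1/k+Cr^{1/4}$. The same holds on the second interval, except on an event of vanishing probability, on which the integral is at most $C$. It remains to consider the times $r^2\le t<\tau$.

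(c) \emph{The components $a'\ne a$.} Here $\beta'_{a'}=0$. Put $c=c_{a'a}$ and $L=L_{a'}-cL_a$, so that $LL_a^*=0$ and $LL^*=(1-c^2)I$. Then
$$
L_{a'}Z'_{s_j+t}=L\hat Z_{s_j-}+cL_aZ'_{s_j+t}+\sqrt2\,L\tilde B_t .
$$
By \eqref{tube}, $L_aZ'$ is within $Cr^{1/4}$ of $\Gamma_k$ for $r^2\le t<\tau$. So $v_k(L_{a'}Z')$ vanishes at all these times unless $L\hat Z_{s_j-}$ is within $Cr^{1/4}$ of $\Gamma_k-c\Gamma_k$. This random vector does not depend on $k$, and it has a density because $L$ is surjective. By (R4) the exceptional event has vanishing probability. On it, $\int_I|v_k(L_{a'}Z')|\,dt\le C$.

(d) \emph{The component $a$.} Put
$$
\zeta_t=-\sqrt2\,(W_t-W_{t-r^2})/r,\qquad\omega_t=\sqrt2\,(W_t-\bar W_t)/r .
$$
For $t\ge r^2$ these vectors are independent of $\mathcal F_{s_j}$ and have laws $N(0,2I)$ and $N(0,\frac23I)$. For $r^2\le t<\tau$ we have
$$
U_t=(\nu e+\zeta_t)/r,\qquad L_aZ'_{s_j+t}=\mathsf p(t)+r\omega_t,\qquad|r\omega_t|\le Cr^{1/4}.
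$$
If $\mathsf p(t)$ is at distance more than $r^{1/5}$ from all other sides of $\Gamma_k$, and in particular from $y_*$ and $y_*'$, then for large $k$
$$
v_k(L_aZ'_{s_j+t})=r^{-1}g_e(\omega_t)\,e .
$$
By (R3) the remaining times form a set of length at most $r/(\nu k)$. Using the same formula there changes the cost by at most $C/k$.

For $m>0$, concavity of the square root gives $|me+\zeta|\le m+e\cdot\zeta+|\zeta|^2/(2m)$. Take $m=\nu-\mu g_e(\omega_t)\ge\nu/2$. Then
\begin{equation}\label{gain}
\E\Big[\big|(\nu-\mu g_e(\omega_t))e+\zeta_t\big|\ \Big|\ \mathcal F_{s_j}\Big]\le\nu-\mu g_0+\frac{2d}\nu\le(1-c_*)\nu .
\end{equation}
Now enlarge the interval of integration from $[r^2,\tau)$ to $[r^2,\tau_0)$. The latter is $\mathcal F_{s_j}$-measurable and has length at most $r(|\xi|+2/k)/\nu$. By \eqref{gain} the cost is at most $(1-c_*)\E|\xi|+C/k$. This proves \eqref{cost}. Estimate \eqref{cost2} follows in the same way from (b) and $\E|\nu e+\zeta_t|\le\nu+\sqrt{2d}\le2\nu$.

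\smallskip
Step 4. The number of passages does not depend on $k$. Sum \eqref{cost} and \eqref{cost2} over $j$ and use \eqref{s1}. For large $k$,
$$
\mathcal E(\beta')\le2\eta'+(1-c_*)\big(\mathcal E(\beta)+\eta'\big),\qquad\|\beta'-\beta\|_*\le3\big(\mathcal E(\beta)+\eta'\big)+\eta' .
$$
This completes the proof.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{P2}
Let $Z^*$ be a continuous adapted process such that $Z^*_0=z$ and $Z^*_t-z-\sqrt2B_t$ lies in the sum of the ranges of the maps $L_a^*$. For every $\eta>0$, equation \eqref{abs} has an adapted solution $Z$ with
$$
\PP\Big[\sup_{t\le T}|Z_t-Z_t^*|>\eta\Big]<\eta,\qquad\sum_a\E\int_0^T|v(L_aZ)|\,dt<\infty .
$$
\end{proposition}

\begin{proof}
Write $Z^*-z-\sqrt2B=\sum_aL_a^*\Theta_a$, where the $\Theta_a$ are continuous, adapted and vanish for $t\le0$. Take the difference quotients $(\Theta_a(t)-\Theta_a(t-h))/h$ with $h$ small, and truncate them at a high level. This gives a control $\beta^0$ whose trajectory is uniformly within $\eta/2$ of $Z^*$ with probability greater than $1-\eta$.

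Apply Proposition \ref{P1} repeatedly, with tolerances $\eta_m=2^{-m-2}\eta$. We obtain controls $\beta^m$, with trajectories $Z^m$, such that $\mathcal E(\beta^{m+1})\le(1-c_*)\mathcal E(\beta^m)+\eta_m$. Hence $\sum_m\mathcal E(\beta^m)<\infty$, and so $\sum_m\|\beta^{m+1}-\beta^m\|_*<\infty$. Thus $\beta^m$ converges in $\|\cdot\|_*$ to a progressively measurable $\beta$. The trajectories converge uniformly to
$$
Z_t=z+\int_0^t\sum_aL_a^*\beta_a\,ds+\sqrt2B_t,
$$
and $\sup_t|Z_t-Z^0_t|\le\eta/2$. Moreover, $\mu v(L_aZ^m)\to\beta_a$ in $L^1(\PP\otimes dt)$.

It remains to identify this limit. The norms $\|\beta^m\|_*$ are bounded. So \eqref{AK} with $p=d$ gives, for every Borel set $O\subset\R^d$,
$$
\E\int_0^T\mathbf 1_O(L_aZ^m)\,dt+\E\int_0^T\mathbf 1_O(L_aZ)\,dt\le C|O|^{1/d},
$$
with $C$ independent of $m$. By Lusin's theorem, $v$ coincides with a continuous field outside a set $O$ of arbitrarily small volume. Hence $v(L_aZ^m)\to v(L_aZ)$ in measure, and $\beta_a=\mu v(L_aZ)$ almost everywhere.
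\end{proof}

\subsubsection*{Proof of Theorem \ref{T3}(ii)}
Apply Proposition \ref{P2} with $n=d$, a single map $L_a=I$, $\mu=\varepsilon$ and the filtration of $B$. \qed

\subsubsection*{Proof of Theorem \ref{T2}}
Let $n=Nd$ and $L_{ij}x=(x_i-x_j)/\sqrt2$ for $i<j$. These maps have the required properties, and the ranges of the $L_{ij}^*$ span the subspace $\{\sum_ix_i=0\}$. Put $K(y)=-v(y/\sqrt2)$ and $\mu=\sqrt2\,\varepsilon/N$. Since $v$ is odd, the $i$-th component of the drift in \eqref{abs} is
$$
\frac\mu{\sqrt2}\sum_{j\ne i}v\Big(\frac{x_i-x_j}{\sqrt2}\Big)=-\frac\varepsilon N\sum_{j\ne i}K(x_i-x_j).
$$
So Proposition \ref{P2} applies. \qed

\subsubsection*{Proof of Corollary \ref{C1}}
Let $\omega^1,\omega^2,\dots$ be independent with law $Q$ and independent of the Brownian motions. Include them in $\mathcal F_0$, and put $x_i=\omega^i_0$. The process
$$
X_i^*(t)=\omega^i_t-\frac1N\sum_{j=1}^N\big(\omega^j_t-\omega^j_0-\sqrt2B_j(t)\big)
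$$
satisfies \eqref{cm}. By the law of large numbers in $C([0,T],\R^d)$, the last term tends to zero uniformly in $t$, while $\frac1N\sum_i\delta_{\omega^i}\to Q$. Apply Theorem \ref{T2} with $\eta=1/N$. \qed

\subsubsection*{Proof of Theorem \ref{T4}(ii)}
Suppose that \eqref{AK} holds for some $p<d-1$. Apply it with $V=\varepsilon|v|$ to the solutions of Theorem \ref{T3}(ii). For small $\varepsilon$ we get $\E\int_0^T\varepsilon|v(Y)|\,dt\le\sqrt T$, so $\E|Y_T-y|$ is bounded uniformly over these solutions. This contradicts their density. \qed

\end{document}
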